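\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Spin}{\mathit{Spin}}

\title{Chain-Level String Topology for Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent At the chain level, the string topology field theory of a closed simply connected manifold is encoded by a Calabi-Yau structure on its cochain algebra. We classify these Calabi-Yau algebras for all simply connected compact Lie groups at every prime, including the torsion primes. The complete invariant is the mod $p$ cohomology ring together with the action of the Milnor operations $Q_0,Q_1,\ldots$. This answers a question of Hepworth in its chain-level form for these groups. As an application, we show that $\Spin(15)\times Sp(8)$ and $\Spin(17)\times Sp(7)$ have isomorphic mod $2$ Batalin-Vilkovisky algebras but inequivalent Calabi-Yau algebras.
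\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented manifold of dimension $d$. Chas and Sullivan \cite{ChasSullivan} made the homology of the free loop space $LM$ into a Batalin-Vilkovisky algebra, or BV-algebra, and Godin \cite{Godin} extended this structure to an open-closed field theory with operations coming from surfaces of every genus. For a compact Lie group $G$, Hepworth \cite{Hepworth} computed the BV-algebra from the homology of $G$, the Hopf algebra $H_\ast(\Omega G)$ and the homology suspension. He then asked which invariants of $G$ are needed to describe the whole field theory.

In this paper we answer the chain-level form of that question for simply connected $G$ and coefficients in any prime field. Let $k$ be a commutative ring and let $\T$ denote the circle group. Evaluation at the points of $M$ gives a $\T$-invariant map from the Hochschild complex of $C^\ast(M;k)$ to $C^\ast(M;k)$. Pairing with the fundamental class, we obtain a $\T$-invariant \emph{trace}
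\[\tau_M\colon \HH(C^\ast(M;k))\longrightarrow\Sigma^{-d}k.\]
For simply connected $M$ the source is $C^\ast(LM;k)$ by \cite{Jones}, and $\tau_M$ is integration over the constant loops. We call $(C^\ast(M;k),\tau_M)$ the \emph{Calabi-Yau algebra of $M$} over $k$. Two such pairs are \emph{equivalent} if there is an equivalence of associative differential graded algebras under which the traces become $\T$-equivariantly homotopic.

This is the datum from which the chain-level open-closed field theory is built. That principle is due to Costello \cite{Costello} in characteristic zero. For general coefficients see Lurie \cite[\S4.2]{Lurie} and Barkan, Steinebrunner and Zhang \cite{BSZ}, whose formulation rests partly on announced work, and for genus zero see Brav and Rozenblyum \cite{BravRozenblyum}. Our proofs do not use these results.

We will describe the Calabi-Yau algebra of a simply connected compact Lie group $G$ at a prime $p$ using the following invariants.
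\begin{enumerate}
\item \emph{The exponents.} These are the integers $m_i$ for which $H^\ast(G;\Q)$ is an exterior algebra on generators of degrees $2m_i+1$.

\item \emph{The Milnor operations.} These are the derivations $Q_n$ of $H^\ast(G;\F_p)$, of degree $2p^n-1$ for $n\geqslant0$, given by the odd-degree primitives of the Steenrod algebra. The operation $Q_0$ is the Bockstein.

\item \emph{The $p$-core.} This is the group obtained from $G$ by replacing each simple factor according to the table below, and deleting the simple factors that are not listed at $p$.
\end{enumerate}
\begin{center}
\begin{tabular}{c|l|l}
$p$ & simple factor & replacement\\ \hline
$2$ & $G_2$, $F_4$, $E_6$, and $\Spin(n)$ for $7\leqslant n\leqslant10$ & $G_2$\\
$2$ & $\Spin(2l+1)$ and $\Spin(2l+2)$ for $l\geqslant5$ & $\Spin(2l+1)$\\
$2$ & $E_7$ & $E_7$\\
$3$ & $F_4$, $E_6$, $E_7$ & $F_4$\\
$2,3,5$ & $E_8$ & $E_8$
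\end{tabular}
\end{center}
Our main result is the following classification.

\begin{theorem}\label{MainTheorem}
Let $p$ be any prime and let $G$ and $G'$ be simply connected compact Lie groups. The following are equivalent.
\begin{enumerate}
\item[(a)] For suitable orientations, the Calabi-Yau algebras of $G$ and $G'$ over $\F_p$ are equivalent.
\item[(b)] There is an isomorphism of graded rings $H^\ast(G;\F_p)\cong H^\ast(G';\F_p)$ that commutes with every $Q_n$.
\item[(c)] $G$ and $G'$ have the same exponents and isomorphic $p$-cores.
\end{enumerate}
\end{theorem}

Over $\Q$ the corresponding problem is trivial, because $G$ is rationally a product of spheres. For odd $p$ the proof shows that any ring isomorphism suffices in (b), but this is false for $p=2$.

Theorem~\ref{MainTheorem} rests on two more general results. The first says that the trace remembers the Milnor operations. An associative cochain algebra on its own does not, as one sees by considering suspensions.

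\begin{theorem}\label{MilnorTheorem}
Let $M$ and $M'$ be closed, connected, oriented, stably parallelizable manifolds. Every equivalence between their Calabi-Yau algebras over $\F_p$ induces an isomorphism $H^\ast(M;\F_p)\cong H^\ast(M';\F_p)$ that commutes with every $Q_n$.
\end{theorem}

The second says that the Calabi-Yau algebra cannot tell certain principal bundles from trivial ones. The groups involved may have torsion in their homology.

\begin{theorem}\label{SplittingTheorem}
Let $K\subsetneq G$ be simply connected compact Lie groups and let $\Lambda$ be a subring of $\Q$. Suppose that $H^\ast(G/K;\Lambda)$ is an exterior algebra on generators of degrees $2m_1+1,\ldots,2m_s+1$. Then, for any orientations, the manifolds
\[G\qquad\text{and}\qquad S^{2m_1+1}\times\cdots\times S^{2m_s+1}\times K\]
have equivalent Calabi-Yau algebras over every commutative $\Lambda$-algebra.
\end{theorem}

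Comparing Theorem~\ref{MainTheorem} with Hepworth's computation shows that, even among Lie groups, the chain-level theory contains information that is absent from the BV-algebra.

\begin{corollary}\label{ExampleCorollary}
With coefficients in $\F_2$, the groups $\Spin(15)\times Sp(8)$ and $\Spin(17)\times Sp(7)$ have isomorphic string topology BV-algebras and inequivalent Calabi-Yau algebras.
\end{corollary}

The closest earlier results concern the BV-algebra. Tamanoi \cite{Tamanoi} computed it for $SU(n)$ and showed that rationally it splits into the BV-algebras of odd spheres. Mukilraj \cite{Mukilraj} recently deduced such a splitting from Hepworth's theorem whenever the torsion primes of $G$ are invertible. Menichi's computation for $S^2$ \cite{Menichi} first showed that mod $2$ string topology is not simply that of the Frobenius algebra $H^\ast(M)$.

We borrow three ideas. The use of Bott's theorem to annihilate classes of odd degree comes from Hepworth's proof. The Calabi-Yau structure on chains on $\Omega M$, and its duality with the trace, come from \cite{CohenGanatra,BravDyckerhoff}. The relation between the cyclotomic Frobenius and Steenrod operations is a theme of \cite{NS}.

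We point out two limits of our results. First, Theorem~\ref{MainTheorem} does not treat groups with nontrivial fundamental group. Second, it concerns the chain-level structure. The field theories of \cite{BSZ} and \cite{Bianchi} are expected to induce Godin's operations on homology, but we do not prove this. Nor do we decide whether the operations on homology alone detect the $Q_n$.

Section~\ref{BackgroundSection} collects the facts we need about Hochschild homology. Section~\ref{ExamplesSection} gives examples and deduces Corollary~\ref{ExampleCorollary}. Theorems~\ref{MilnorTheorem} and~\ref{SplittingTheorem} are proved in sections~\ref{MilnorSection} and~\ref{SplittingSection}. In section~\ref{ClassificationSection} we study the Milnor operations on the spin groups and prove Theorem~\ref{MainTheorem}.

\section{Hochschild homology and constant loops}\label{BackgroundSection}

We work in the $\infty$-category of modules over an $E_\infty$-ring $R$, and \emph{algebra} means $E_1$-algebra. When $R$ is an ordinary ring these are chain complexes and differential graded algebras. We write $\HH$ for Hochschild homology relative to $R$, and $\THH$ for Hochschild homology relative to the sphere spectrum. For a space $X$ we write $R[X]=R\otimes\Sigma^\infty_+X$, and $E^X$ denotes the spectrum of maps from $X$ to $E$. Thus $C^\ast(X;k)=k^X$.

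A \emph{$\T$-module} is an $R$-module $E$ with an action of $\T$, and we put
\[E^-_\ast=\pi_\ast(E^{h\T}).\]
If $\pi_\ast E$ is concentrated in even degrees, then the homotopy fixed point spectral sequence collapses. In that case $E^-_\ast$ is concentrated in even degrees and surjects onto $\pi_\ast E$.

For a connected pointed space $X$ there is an equivalence of $\T$-modules
\[\HH(R[\Omega X])\simeq R[LX],\]
natural in $X$ and compatible with products; see \cite{Goodwillie} and \cite[\S IV.3]{NS}. The constant loops give a homomorphism $c\colon R_\ast(X)\to R[LX]^-_\ast$.

\begin{definition}
Let $M$ and $M'$ be closed, simply connected, oriented manifolds and let $k$ be a commutative ring. We write $M\approx_kM'$ if there is an equivalence of algebras $k[\Omega M]\to k[\Omega M']$ that sends $c[M]$ to $c[M']$.
\end{definition}

This equivalence relation is preserved by products of manifolds and by extension of scalars.

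\begin{lemma}\label{KoszulLemma}
If $M\approx_kM'$, then the Calabi-Yau algebras of $M$ and $M'$ over $k$ are equivalent.
\end{lemma}

\begin{proof}
Put $A=k[\Omega M]$ and $C=k^M$. Modules over $A$ are local systems on $M$, and the module $\pi_0A=k$ is the constant local system, so $C=\mathrm{End}_A(k)$. The commuting actions on $k$ give an algebra map $A\otimes C\to k$, and hence a $\T$-invariant pairing
\[\HH(A)\otimes\HH(C)\to k.\]
Both $C$ and this pairing depend only on the algebra $A$. It therefore suffices to show that $\tau_M$ is given by pairing with $c[M]$.

Hochschild homology extends to a symmetric monoidal, Morita invariant functor on $k$-linear categories. The algebra $A$ is Morita equivalent to the linearization $kM=\mathrm{colim}_Mk$ of the $\infty$-groupoid $M$, and the inclusion of constant loops is the assembly map $\mathrm{colim}_M\HH(k)\to\HH(kM)$. Our algebra map extends to the functor $kM\otimes C\to k$ defined by the family of evaluations $C\to k$ at the points of $M$. The restriction of the pairing to $k[M]\otimes\HH(C)$ is thus adjoint to the map $\HH(C)\to k^M$ that defines $\tau_M$.
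\end{proof}

The next two lemmas are known, and references follow their statements.

\begin{lemma}\label{FreeLemma}
Let $X$ be a connected pointed space. Then $R[\Omega\Sigma X]$ is the free algebra on $R\otimes\Sigma^\infty X$, and as $\T$-modules
\[R[L\Sigma X]\simeq R\oplus\bigoplus_{n\geqslant1}R\otimes\Sigma^\infty(\T_+\wedge_{C_n}X^{\wedge n}),\]
where the first summand comes from the basepoint.
\end{lemma}

\begin{lemma}\label{BokstedtLemma}
Let $k=\F_p$ and let $\mathcal A_\ast=H_\ast(k;k)$ be the dual Steenrod algebra.
\begin{enumerate}
\item $\THH_\ast(k)=k[\mu]$ with $|\mu|=2$, so that $H_\ast(\THH(k);k)=\mathcal A_\ast[\mu]$.
\item In homology, the suspension map $\Sigma k\to\THH(k)$ sends the generator of $\mathcal A_\ast$ of degree $2p^n-1$ to a nonzero multiple of $\mu^{p^n}$, modulo the ideal generated by $\mathcal A_{>0}$.
\item On homotopy groups, the cyclotomic Frobenius $\THH(k)\to\THH(k)^{tC_p}$ is the localization $k[\mu]\to k[\mu^{\pm1}]$.
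\end{enumerate}
\end{lemma}

The first claim of Lemma~\ref{FreeLemma} is the James splitting. The second is the weight decomposition of the cyclic bar construction of a free algebra; see \cite{CarlssonCohen} and \cite{KrauseNikolaus}. The first two parts of Lemma~\ref{BokstedtLemma} are B\"okstedt's computation, for which see \cite[\S5]{AngeltveitRognes}. The third part is proved in \cite[\S IV.4]{NS}.

\section{Some examples}\label{ExamplesSection}

In this section we assume the three theorems of the introduction and illustrate them.

\begin{proposition}
Each group on the left below has the same Calabi-Yau algebra over $\Z$ as the manifold on the right.
\[\begin{array}{ll}
SU(n) & S^3\times S^5\times\cdots\times S^{2n-1}\\
Sp(n) & S^3\times S^7\times\cdots\times S^{4n-1}\\
\Spin(2l+2)\qquad & \Spin(2l+1)\times S^{2l+1}\\
\Spin(9) & G_2\times S^7\times S^{15}
\end{array}\]
\end{proposition}

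\begin{proof}
Apply Theorem~\ref{SplittingTheorem}. In the first two cases take $K$ to be trivial. In the third the quotient is $S^{2l+1}$. In the fourth it is a bundle over $\Spin(9)/\Spin(7)=S^{15}$ with fibre $\Spin(7)/G_2=S^7$.
\end{proof}

The operation $Sq^2$ is nonzero on $H^3(SU(3);\F_2)$ and zero on the cohomology of $S^3\times S^5$. So Theorem~\ref{MilnorTheorem} does not extend to the whole Steenrod algebra.

\begin{proof}[Proof of Corollary~\ref{ExampleCorollary}]
The two groups have different $2$-cores, so their Calabi-Yau algebras are inequivalent by Theorem~\ref{MainTheorem}. To compare the BV-algebras we put that of each factor into a normal form. Let $G$ be $\Spin(15)$, $\Spin(17)$ or $Sp(l)$, and take coefficients in $\F_2$.

The ring $H^\ast(G)$ has one generator $\xi_i$ of degree $2i+1$ for each $i$ in a set $I$. The ring $A=H_\ast(\Omega G)$ has one generator $a_i$ of degree $2i$ for each $i$ in a set $I\sqcup I'$. For $Sp(l)$ we have $I=\{1,3,\ldots,2l-1\}$ and $I'=\emptyset$, and the two rings are exterior and polynomial respectively. For $\Spin(15)$ we have $I=\{1,\ldots,7\}$, for $\Spin(17)$ we have $I=\{1,\ldots,7,15\}$, and in both cases $I'=\{9,11,13\}$. For both spin groups the relations are
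\[\xi_1^8=\xi_2^4=\xi_3^4=0,\qquad \xi_i^2=0\ \ (i\geqslant4),\qquad a_1^2=a_2^2=a_3^2=0.\]
See \S\ref{SpinSubsection} for $H^\ast(G)$ and \cite[\S6.3]{Hepworth} for $A$.

By \cite[Theorem 1 and Proposition 3]{Hepworth}, the BV-algebra is $A\otimes H^{-\ast}(G)$ with $\Delta=\sum_{i\in I}\partial_i\otimes\delta_i$. Here $\partial_i$ is the derivation given by cap product with the cohomology suspension $\sigma^\ast\xi_i\in H^{2i}(\Omega G)$, and $\delta_i$ is the derivation given by translation by the primitive homology class of degree $2i+1$.

We first arrange that $\delta_i\xi_j$ is $1$ for $i=j$ and $0$ otherwise. This holds whenever $\xi_j$ is primitive, and the only generator that is not primitive is the class $z$ of degree $15$ for $\Spin(15)$. By \eqref{CoproductEquation}, for $i\leqslant6$ the class $\delta_iz$ is either $0$ or the square $x_{14-2i}$. We therefore take $\xi_7=z+\sum_{i\leqslant6}(\delta_iz)\xi_i$, and its square is again zero.

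The classes $\sigma^\ast\xi_i$ are nonzero, since for a simply connected H-space $\sigma^\ast$ is injective on indecomposables of odd degree \cite{Clark}. They are primitive, and their span is closed under squaring because $\sigma^\ast$ commutes with the Steenrod squares. They therefore span the primitives of a sub-Hopf algebra $U$ of $H^\ast(\Omega G)$. The common kernel of the $\partial_i$ is the Hopf kernel of $A\to U^\ast$. By right exactness of indecomposables, we may choose the $a_j$ with $j\in I'$ to lie in this kernel.

The matrix $(\partial_ia_j)_{i,j\in I}$ is unitriangular. Inverting it, we obtain for each $j\in I$ an expression
\[D_j:=\frac{\partial}{\partial a_j}=\sum_{i\geqslant j}c_{ji}\partial_i,\qquad c_{ji}\in A_{2i-2j},\quad c_{jj}=1.\]
Put $\xi_j'=\sum_ic_{ji}\xi_i$. The heights of the $\xi_i$ do not increase with $i$, so the $\xi'_j$ generate over $A$ and satisfy the same relations as the $\xi_j$. For degree reasons $\partial_ic_{ji}=0$. It follows that for $a\in A$ we have
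\[\Delta(a)=0,\qquad\Delta(a\xi_j')=D_ja,\qquad\Delta(\xi_j'\xi_{j'}')=\sum_i(D_jc_{j'i}+D_{j'}c_{ji})\xi_i.\]
The coefficients in the last sum are those of $[D_j,D_{j'}]=0$ with respect to the commuting, $A$-linearly independent derivations $\partial_i$, so they vanish. A BV-operator is determined by its values on products of at most two generators. Hence in the new generators
\[\Delta=\sum_{j\in I}\frac{\partial}{\partial a_j}\frac{\partial}{\partial\xi_j'}.\]

Thus passing from $\Spin(15)$ to $\Spin(17)$, or from $Sp(7)$ to $Sp(8)$, tensors the BV-algebra with one and the same factor, generated by $a_{15}$ and $\xi'_{15}$. The result follows.
\end{proof}

\section{Proof of Theorem~\ref{MilnorTheorem}}\label{MilnorSection}

In this section $k=\F_p$ and $C=k^M$, the functor $\HH$ is relative to $k$, and tensor products are over the sphere spectrum. We will show that $\tau_M$ determines a trace on $\THH(C)$, and then read off the Milnor operations from that trace.

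\subsection{Lifting the trace.}

A stable framing lifts $[M]$ to a stable map $S^d\to\Sigma^\infty_+M$. This gives a map $\int\colon E^M\to\Sigma^{-d}E$, natural in the spectrum $E$. Using evaluation at the points of $M$ we define
\[\hat\tau_M\colon\THH(C)\longrightarrow\THH(k)^M\xrightarrow{\ \int\ }\Sigma^{-d}\THH(k).\]

\begin{lemma}\label{LiftLemma}
An equivalence between the Calabi-Yau algebras of $M$ and $M'$ identifies the maps induced by $\hat\tau_M$ and $\hat\tau_{M'}$ on homotopy groups.
\end{lemma}

\begin{proof}
For a $k$-algebra $B$, compose the cyclotomic Frobenius with the projection to $\HH(B)$ to obtain
\[\Phi_B\colon\THH(B)\to\THH(B)^{tC_p}\to\HH(B)^{tC_p}.\]
This is natural in $B$. Apply naturality to the family of evaluations $C\to k$, and then apply $\int$. Since $M$ is a finite complex, $(-)^M$ commutes with the Tate construction, and we find that
\[\Phi_k\circ\hat\tau_M\simeq(\tau_M)^{tC_p}\circ\Phi_C.\]
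The right-hand side depends only on the Calabi-Yau algebra. By Lemma~\ref{BokstedtLemma}, on homotopy groups $\Phi_k$ is the inclusion of $k[\mu]$ in the graded field $k[\mu^{\pm1}]$, followed by a ring homomorphism to the nonzero ring $\pi_\ast k^{tC_p}$. So $\Phi_k$ is injective on homotopy groups, and the lemma follows.
\end{proof}

\subsection{The trace on Hochschild $1$-chains.}

For a ring spectrum $B$ let $F(B)$ be the homotopy coequalizer of the two face maps $B\otimes B\to B$ of the cyclic bar construction. There is a natural map $F(B)\to\THH(B)$ and a natural cofibre sequence
\begin{equation}\label{SkeletonEquation}B\to F(B)\to\Sigma(B\otimes B).\end{equation}
If $B$ is an $E_\infty$-ring, then the multiplication $\THH(B)\to B$ splits this sequence. We obtain a left $B$-linear map
\[s_B\colon\Sigma(B\otimes B)\to\THH(B)\]
that is natural for maps of $E_\infty$-rings.

Left $k$-linear maps $k\otimes k\to\Sigma^jk$ correspond to Steenrod operations of degree $j$. Since $\THH(k)=\bigoplus_j\Sigma^{2j}k\cdot\mu^j$ as a $k$-module, $s_k$ is described by a sequence of operations $\theta_j$ of degree $2j-1$.

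\begin{lemma}\label{ThetaLemma}
We have $\theta_{p^n}=\lambda_nQ_n$ for some nonzero $\lambda_n\in k$.
\end{lemma}

\begin{proof}
Let $J$ be the fibre of the multiplication $k\otimes k\to k$. The cofibre of $k\to\THH(k)$ is $\Sigma(k\otimes_{k\otimes k}J)$. The bar resolution shows that the map from $\Sigma(k\otimes k)$ to this cofibre is the suspension of
\[k\otimes k\to J\to k\otimes_{k\otimes k}J,\]
where the first map is $a\otimes b\mapsto ab\otimes1-a\otimes b$. In positive degrees the first map is $-1$ on homotopy groups, and the second annihilates products of elements of $\pi_\ast J=\mathcal A_{>0}$. So each $\theta_j$ vanishes on decomposables, and is therefore primitive. The primitives of degree $2p^n-1$ are spanned by $Q_n$.

The restriction of $s_k$ along $b\mapsto1\otimes b$ is, up to sign, the suspension map $\Sigma k\to\THH(k)$. The second part of Lemma~\ref{BokstedtLemma} thus says that $\theta_{p^n}$ pairs nontrivially with the generator of $\mathcal A_\ast$ of degree $2p^n-1$.
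\end{proof}

We now prove the theorem. Let $a,b\in H^\ast(M;k)$ satisfy $|a|+|b|+2p^n-1=d$. They define a class $a\otimes b$ in $\pi_{2p^n-d}\Sigma(C\otimes C)$. Lift it to $F(C)$, map the lift to $\THH(C)$, and apply $\hat\tau_M$ to obtain
\[\{a,b\}\in\THH_{2p^n}(k).\]
Two lifts differ by a class coming from $C$. On such a class $\hat\tau_M$ factors through $\pi_{2p^n}k=0$, so $\{a,b\}$ is independent of the lift. The sequence \eqref{SkeletonEquation} is natural for maps of associative algebras. By Lemma~\ref{LiftLemma}, the pairing $\{a,b\}$ is therefore preserved by equivalences of Calabi-Yau algebras.

To compute the pairing we may use the lift provided by $s_C$. The evaluations $C\to k$ are maps of $E_\infty$-rings, so $\hat\tau_M\circ s_C$ is the composite
\[\Sigma(C\otimes C)\to\Sigma(k\otimes k)^M\xrightarrow{\ s_k\ }\THH(k)^M\xrightarrow{\ \int\ }\Sigma^{-d}\THH(k).\]
Lemma~\ref{ThetaLemma} now gives
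\[\{a,b\}=\pm\lambda_n\langle a\cdot Q_nb,[M]\rangle\,\mu^{p^n},\]
with a sign that depends only on degrees. An equivalence of Calabi-Yau algebras also preserves cup products and evaluation on the fundamental class. By Poincar\'e duality it preserves $Q_n$.\qed

\section{Proof of Theorem~\ref{SplittingTheorem}}\label{SplittingSection}

Order the generators so that $m_1\leqslant\cdots\leqslant m_s$, and note that $m_1\geqslant1$. Put $S_i=S^{2m_i+1}$ and $Y=S_s\times\cdots\times S_1$. We will prove that
\begin{equation}\label{SplittingEquation}Y\times K\approx_\Lambda G,\end{equation}
which implies the theorem by Lemma~\ref{KoszulLemma}.

An equivalence of algebras is easy to find. The difficulty is that $\Lambda[LG]^-_\ast$ contains a great deal of torsion, so the two fundamental classes cannot be compared rationally. We remove the torsion by passing to the quotient $LG/K$ and using complex cobordism. Throughout this section $R$ denotes the $E_\infty$-ring $MU\otimes\Lambda$, and tensor products are over $R$.

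\subsection{Free loops on odd spheres.}

Let $u$ be the Euler class of the standard representation of $\T$. The Gysin sequence gives $R^\ast(BC_n)=R^\ast[[u]]/[n](u)$, which is concentrated in even degrees. It is also torsion-free. To see this, let $\ell$ be a prime that is not invertible in $\Lambda$, and suppose that $\ell a=[n](u)b$. The ring $(R^\ast/\ell)[[u]]$ is a domain, and $[n](u)$ is nonzero in it, as one sees by specializing to the multiplicative formal group. So $\ell$ divides $b$, and $[n](u)$ divides $a$.

The circle $\T/C_n$ has an invariant framing, so duality gives $R[\T/C_n]^{h\T}\simeq\Sigma R^{BC_n}$. Thus $R[\T/C_n]^-_\ast$ is torsion-free and concentrated in odd degrees.

Let $S=S^{2m+1}$ with $m\geqslant1$. The $C_n$-space $(S^{2m})^{\wedge n}$ is the one-point compactification of a complex representation that extends to $\T$. Lemma~\ref{FreeLemma} and the Thom isomorphism therefore give
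\begin{equation}\label{SphereEquation}R[LS]\simeq R\oplus\bigoplus_{n\geqslant1}\Sigma^{2mn}R[\T/C_n].\end{equation}
The connectivity of the summands tends to infinity. So this sum is also a product, and it commutes with homotopy fixed points.

\begin{lemma}\label{FactorLemma}
Let $t\colon\Sigma^{2m+1}R[LS]\to R[LS]$ be a map of $\T$-modules whose composite with the augmentation $R[LS]\to R$ is null. Then $t$ factors through $\Sigma^{2m+1}E$, where $E=\bigoplus_{n\geqslant0}\Sigma^{2mn}R$ with the trivial action.
\end{lemma}

\begin{proof}
By the Thom isomorphism, the fibre of $R[\T/C_n]\to R$ is $\Sigma R$ with the trivial action. So \eqref{SphereEquation} gives a cofibre sequence
\[\bigoplus_{n\geqslant1}\Sigma^{2mn+1}R\longrightarrow R[LS]\longrightarrow E.\]
The map $t$ factors through the fibre $W$ of the augmentation, and $W^-_\ast$ is concentrated in odd degrees by \eqref{SphereEquation}. The restriction of $t$ to $\Sigma^{2m+1}\Sigma^{2mn+1}R$ comes from an element of $W^-_\ast$ of even degree, so it is null.
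\end{proof}

The algebra $R[\Omega S]$ is free on a class of degree $2m$. So for any algebra $A$, a class $a\in\pi_{2m}A$ determines an algebra map $\phi_a\colon R[\Omega S]\to A$. Define
\[\omega(a)=(\phi_a)_\ast c[S]\in\HH(A)^-_{2m+1},\]
where $[S]$ is the generator of the reduced homology of $S$. This construction is natural in $A$. It is also additive in $a$. Indeed, the universal case is the free algebra $R[\Omega(S\vee S)]$ on two generators, and there additivity follows by applying the pinch map $S\to S\vee S$. If $b\in R_{2m}(\Omega X)$ is the Hurewicz image of the adjoint of a map $f\colon S\to X$, then
\begin{equation}\label{SphericalEquation}\omega(b)=c(f_\ast[S]).\end{equation}

\subsection{The equivalence of algebras.}

By Bott's theorem \cite{Bott}, the commutative rings $H_\ast(\Omega G;\Lambda)$ and $H_\ast(\Omega K;\Lambda)$ are free over $\Lambda$ and concentrated in even degrees.

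\begin{lemma}\label{PolynomialLemma}
$R_\ast(\Omega G)$ is a polynomial ring over $R_\ast(\Omega K)$ on generators $x_1,\ldots,x_s$ with $|x_i|=2m_i$.
\end{lemma}

\begin{proof}
First take coefficients in $\Lambda$. The cobar spectral sequence converging to $H_\ast(\Omega(G/K))$ begins with a polynomial ring on generators of degrees $2m_i$, so it collapses. The Serre spectral sequence of $\Omega K\to\Omega G\to\Omega(G/K)$ then also collapses for reasons of parity. Thus $H_\ast(\Omega(G/K))$ is a quotient of $H_\ast(\Omega G)$, so it is commutative, and hence polynomial. Lift its generators to $H_\ast(\Omega G)$. By the collapse, the monomials in these lifts form a basis over $H_\ast(\Omega K)$. Finally, the Atiyah-Hirzebruch spectral sequences collapse, so the same statement holds in $R$-homology.
\end{proof}

Multiplication in $G$ now gives a map of algebras
\[\phi\colon R[\Omega(Y\times K)]\xrightarrow{\ \phi_{x_s}\otimes\cdots\otimes\phi_{x_1}\otimes1\ }R[\Omega(G^s\times K)]\longrightarrow R[\Omega G],\]
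and it is an equivalence by Lemma~\ref{PolynomialLemma}. Pointwise multiplication of loops makes $R[LG]^-_\ast$ into a ring, and $c$ into a ring homomorphism. Let $[K]\in R_\ast(K)$ be the fundamental class given by the left-invariant framing. Then
\begin{equation}\label{ImageEquation}\phi_\ast c[Y\times K]=\omega(x_s)\cdots\omega(x_1)\cdot c[K].\end{equation}

Let $K$ act on $LG$ from the right by constant loops. This action commutes with rotation. So $R[LG/K]^-_\ast$ is defined, and it is a left module over $R[LG]^-_\ast$. Write $\mathbf 1$ for the class of the identity coset.

\begin{lemma}\label{TorsionFreeLemma}
The group $R[LG/K]^-_\ast$ is torsion-free.
\end{lemma}

\begin{proof}
The equivalence $R[LY]\otimes R[LK]\to R[LG]$ induced by $\phi$ is $\T$-equivariant and right $R[K]$-linear. It therefore gives an equivalence of $\T$-modules
\[R[LY]\otimes R[LK/K]\simeq R[LG/K].\]
Since $LK/K\cong\Omega K$, the $R_\ast$-module $R_\ast(LK/K)$ has a basis in even degrees. This basis lifts to homotopy fixed points, so $R[LK/K]$ is a sum of suspensions of $R$ with the trivial action.

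A nonempty product of orbits $\T/C_{n_i}$ is isomorphic to the product of $\T/C_n$, where $n=\gcd(n_i)$, with a torus on which $\T$ acts trivially. By \eqref{SphereEquation}, then, $R[LG/K]$ is a sum of suspensions of $R$ and of the modules $R[\T/C_n]$, with connectivity tending to infinity. Hence $R[LG/K]^-_\ast$ is a product of torsion-free groups.
\end{proof}

\subsection{A vanishing lemma.}

The rational homotopy groups of $K$, $G$ and $G/K$ lie in odd degrees. We may therefore choose maps $f_i\colon S_i\to G$ that project to a basis of $\pi_\ast(G/K)\otimes\Q$. The commutator of $f_i$ with the identity of $G$ is an element of the finitely generated abelian group $[S_i\wedge G,G]$. It has finite order, because $G$ is rationally homotopy commutative. After replacing $f_i$ by a nonzero multiple, we may assume that this commutator vanishes. Every map $X\to G$ that factors through $f_i$ is then central in the group $[X,G]$.

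Let $b_i\in R_{2m_i}(\Omega G)$ be the Hurewicz image of the adjoint of $f_i$. By the Milnor-Moore theorem \cite{MilnorMoore},
\begin{equation}\label{RationalEquation}R_\ast(\Omega G)\otimes\Q=R_\ast(\Omega K)[b_1,\ldots,b_s]\otimes\Q.\end{equation}

We write $[N]$ for a self-map of a sphere of degree $N$. We claim that there are integers $N_i>0$ and maps $h_i\colon S_i\times S_i\to S_i$ such that
\begin{equation}\label{HopfEquation}f_i(y)\cdot f_i([N_i]y')\simeq f_i(h_i(y,y')).\end{equation}
Since $S_i$ has odd dimension, $[1]\vee[2]$ extends to a map $h\colon S_i\times S_i\to S_i$. The maps $f_i(y)f_i([2]y')$ and $f_i(h(y,y'))$ agree on the wedge, so they differ by an element of the finite group $\pi_{4m_i+2}(G)$. Precomposing with $[1]\times[N]$ multiplies this element by $N$, and the claim follows.

\begin{lemma}\label{VanishingLemma}
Let $j_1,\ldots,j_r$ be distinct indices, where $r\geqslant0$. Let $w$ be a homogeneous element of positive degree in the subring $R_\ast(\Omega K)[b_{j_1},\ldots,b_{j_r}]$. Then
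\[\omega(w)\,\omega(b_{j_r})\cdots\omega(b_{j_1})\cdot\mathbf 1=0\qquad\text{in }R[LG/K]^-_\ast.\]
\end{lemma}

\begin{proof}
Put $Z=S_{j_r}\times\cdots\times S_{j_1}$ and let $f\colon Z\to G$ be the product of the $f_j$ in this order. Define $g\colon Z\times K\to G$ by $g(y,\kappa)=f(y)\kappa$. The class $w$ is in the image of $(\Omega g)_\ast$. By naturality, $\omega(w)=(Lg)_\ast\zeta$ for a class $\zeta\in R[L(Z\times K)]^-_\ast$ of \emph{odd} degree. By \eqref{SphericalEquation}, the class in the lemma is the image of $\zeta\times[Z]$ under the equivariant map $L(Z\times K)\times Z\to LG/K$ induced by
\[(y,\kappa,y')\longmapsto f(y)\,\kappa\,f(y').\]

Precompose with the maps $[N_j]$ in the variable $y'$. This multiplies our class by a positive integer, which is harmless by Lemma~\ref{TorsionFreeLemma}. By centrality and \eqref{HopfEquation}, the new map is homotopic to $(y,\kappa,y')\mapsto g(h(y,y'),\kappa)$, where $h=\prod h_j$. A homotopy of maps induces an equivariant homotopy on free loop spaces. So, up to sign, the new class is the image of $\zeta$ under
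\begin{multline*}
\Sigma^{\dim Z}R[LZ]\otimes R[LK]\longrightarrow\Sigma^{\dim Z}R[LZ]\otimes R[LK/K]\\
\xrightarrow{\ (\bigotimes t_j)\otimes1\ }R[LZ]\otimes R[LK/K]\longrightarrow R[LG/K].
\end{multline*}
Here $t_j$ is the cross product with $[S_j]$, followed by the map $LS_j\times S_j\to LS_j$ induced by $h_j$.

The class $[S_j]$ is reduced, so Lemma~\ref{FactorLemma} applies to each $t_j$. Our class therefore depends only on the image of $\zeta$ in
\[\left(E_{j_r}\otimes\cdots\otimes E_{j_1}\otimes R[LK/K]\right)^-_\ast,\]
where each $E_j$ is a sum of even suspensions of $R$. This group is concentrated in even degrees, so the image of $\zeta$ is zero.
\end{proof}

\subsection{Proof of equation \eqref{SplittingEquation}.}

By \eqref{RationalEquation} there is an integer $N>0$ such that
\[Nx_i=\sum_{m_j=m_i}n_{ij}b_j+w_i,\qquad n_{ij}\in\Z,\quad w_i\in R_\ast(\Omega K)[\,b_j\mid m_j<m_i\,].\]
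We claim that $\omega(Nx_i)\cdots\omega(Nx_1)\cdot\mathbf 1$ is an integral combination of classes
\[\omega(b_{j_i})\cdots\omega(b_{j_1})\cdot\mathbf 1\]
in which the indices are distinct and $m_{j_l}=m_l$ for each $l$.

Suppose that this holds for $i-1$. Each set of indices that occurs must contain every $j$ with $m_j<m_i$. So by Lemma~\ref{VanishingLemma}, multiplication by $\omega(w_i)$ annihilates every term. Multiplication by $\omega(b_j)$ gives either a term of the required kind or a term with a repeated index. The latter is torsion, by \eqref{SphericalEquation} and the graded commutativity of $H_\ast(G;\Q)$, so it vanishes by Lemma~\ref{TorsionFreeLemma}. This proves the claim by induction.

Taking $i=s$, we see that $N^s\omega(x_s)\cdots\omega(x_1)\cdot\mathbf 1$ lies in the image of the constant-loop map $c\colon R_\ast(G/K)\to R[LG/K]^-_\ast$. This image is a direct summand, since forgetting the action and evaluating at the basepoint of the circle gives a left inverse to $c$. Lemma~\ref{TorsionFreeLemma} now shows that
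\begin{equation}\label{ConstantEquation}\omega(x_s)\cdots\omega(x_1)\cdot\mathbf 1=c(\beta)\end{equation}
for some $\beta\in R_\ast(G/K)$.

It remains to return from $LG/K$ to $LG$. By Atiyah duality for the left-invariant framing, $[K]$ is represented by a map of left $R[K]$-modules $\Sigma^{\dim K}R\to R[K]$. Tensoring over $R[K]$ with $R[LG]$ gives a $\T$-equivariant transfer
\[\mathrm{tr}\colon\Sigma^{\dim K}R[LG/K]\to R[LG].\]
It satisfies $\mathrm{tr}(v\cdot\mathbf 1)=v\cdot c[K]$, and on constant loops it restricts to the transfer of $G\to G/K$. Equations \eqref{ImageEquation} and \eqref{ConstantEquation} therefore give
\[\phi_\ast c[Y\times K]=c(\mathrm{tr}\,\beta).\]

Now extend scalars along $R\to\Lambda$. We obtain an equivalence $\Lambda[\Omega(Y\times K)]\to\Lambda[\Omega G]$ that sends $c[Y\times K]$ to $\lambda c[G]$ for some $\lambda\in\Lambda$. Applying the inverse equivalence and the left inverse of $c$ shows that $\lambda$ divides the generator $[Y\times K]$, so $\lambda$ is a unit. Since $\omega$ is additive, it is $\Lambda$-linear. Replacing $x_1$ by $\lambda^{-1}x_1$ thus makes $\lambda=1$.\qed

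\section{The classification}\label{ClassificationSection}

In \S\ref{CoreSubsection} we use Theorem~\ref{SplittingTheorem} to reduce each group to its core. In \S\ref{SpinSubsection} we carry out the computation that separates $\Spin(2^e-1)$ from $\Spin(2^e+1)$, and in \S\ref{FinalSubsection} we prove Theorem~\ref{MainTheorem}. The cohomology rings of the simple groups can be found in \cite{MimuraToda}.

\subsection{Reduction to the core.}\label{CoreSubsection}

\begin{proposition}\label{CoreProposition}
Let $G$ be a simply connected compact Lie group with $p$-core $K$. Then for suitable orientations $G\approx_{\Z_{(p)}}K\times\prod S^{2m_i+1}$, where the $m_i$ are the exponents of $G$ that remain after those of $K$ are removed.
\end{proposition}

\begin{proof}
We may assume that $G$ is simple, and we apply \eqref{SplittingEquation} with $\Lambda=\Z_{(p)}$. If $G$ is not listed in the table at $p$, then by Borel's theorem its homology has no $p$-torsion. In that case $H^\ast(G;\Lambda)$ is exterior on odd generators, and we use the trivial subgroup.

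For the remaining groups we use the quotients
\[\Spin(2l+2)/\Spin(2l+1)=S^{2l+1},\quad\Spin(9)/\Spin(7)=S^{15},\quad\Spin(7)/G_2=S^7,\]
together with the following three, whose cohomology is exterior on generators of the stated degrees:
\begin{itemize}
\item $E_6/F_4$ at every prime, in degrees $9$ and $17$ \cite{Araki};
\item $F_4/G_2$ at the prime $2$, in degrees $15$ and $23$ \cite{Borel};
\item $E_7/F_4$ at the prime $3$, in degrees $19$, $27$ and $35$ \cite{Davis}.
\end{itemize}
These connect every group in the table to its core. The dimensions of the spheres are found by comparing the Poincar\'e series of rational loop space homology.
\end{proof}

\subsection{Milnor operations for the spin groups.}\label{SpinSubsection}

In this subsection coefficients are in $\F_2$. Let $l\geqslant5$, and let $q$ be the smallest power of $2$ with $q>l$. We recall the following from \cite{IKT,MayZabrodsky}. The ring $H^\ast(\Spin(2l+1))$ has a simple system of generators consisting of:
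\begin{itemize}
\item primitive classes $x_j$ of degree $j$, for $3\leqslant j\leqslant2l$ with $j$ not a power of $2$;
\item one further class $z$, of degree $2q-1$.
\end{itemize}
Set $x_j=0$ for all other $j$. Then $Sq^ix_j=\binom jix_{i+j}$ and $z^2=0$, and the reduced coproduct of $z$ is
\begin{equation}\label{CoproductEquation}\bar\psi(z)=\sum_{i+j=q}x_{2i}\otimes x_{2j-1}.\end{equation}
The span of the $x_j$ is a quotient of $\tilde H^\ast(\mathbb{R}\mathrm P^\infty)$ as a module over the Steenrod algebra, so
\begin{equation}\label{QEquation}Q_nx_j=j\,x_{j+2^{n+1}-1}.\end{equation}

\begin{lemma}\label{EssentialLemma}
Let $q=2^a\geqslant8$. In $H^\ast(\Spin(2q-1))$, no class congruent to $z$ modulo decomposables is annihilated by all three of $Q_0$, $Q_1$ and $Q_{a-1}$.
\end{lemma}

\begin{proof}
Put $y_i=x_{2i}$, and give this class \emph{weight} $i$. The subalgebra $P$ of squares is a truncated polynomial algebra on the $y_i$ with $i$ odd, and $y_i^2=y_{2i}$. Its nonzero monomials are the products $y_S=\prod_{i\in S}y_i$, where $S$ is a set of positive integers less than $q$, none of them a power of $2$.

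Let $n\leqslant a-1$ and put $T_n=q-1+2^n$. By \eqref{CoproductEquation} and \eqref{QEquation}, the two sides of
\begin{equation}\label{QzEquation}Q_nz=\sum_{i<j,\ i+j=T_n}y_iy_j\end{equation}
have the same reduced coproduct, so they differ by a primitive class of degree $2T_n$. A primitive class of even degree is decomposable, so it lies in $P$ by \cite[\S4]{MilnorMoore}. The primitives of $P$ are spanned by the $y_i$, which have weight less than $T_n$. This proves \eqref{QzEquation}.

Suppose now that $w$ is decomposable and that $Q_nz=Q_nw$ for $n=0,1,a-1$. The class $w$ lies in the subalgebra generated by the $x_j$. This subalgebra is free over $P$ on the products of distinct $x_j$ with $j$ odd. Each $Q_n$ is $P$-linear and lowers the length of such a product by one. Since $Q_nz$ lies in $P$, we may replace $w$ by its component of length one. This component has the form
\[\sum_m\varepsilon(m)\,m\,x_{2q-1-2\mathrm{wt}(m)},\qquad\varepsilon(m)\in\F_2,\]
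where $m$ runs over the nonzero monomials of $P$ of weight at most $q-2$. Set $\varepsilon(m)=0$ for monomials of greater weight. For our three values of $n$ we then have
\begin{equation}\label{LinearEquation}\sum_{i<j,\ i+j=T_n}y_iy_j=\sum_m\varepsilon(m)\,m\,y_{T_n-\mathrm{wt}(m)}.\end{equation}
When $n=a-1$, the last factor of every term on the right has index greater than $q/2$.

We claim that
\begin{equation}\label{SmallEquation}\varepsilon(y_S)=0\quad\text{if }|S|\geqslant2,\ \ \max S<q/2\ \text{ and }\ \mathrm{wt}(y_S)\geqslant q/2.\end{equation}
We may assume that the weight is at most $q-2$. Then $v=T_{a-1}-\mathrm{wt}(y_S)$ lies strictly between $q/2$ and $q$. The monomial $y_Sy_v=y_{S\cup\{v\}}$ is nonzero, and it does not occur on the left of \eqref{LinearEquation} because $|S\cup\{v\}|\geqslant3$. Its only divisor of the form $y_j$ with $j>q/2$ is $y_v$. So for $n=a-1$ its coefficient on the right is $\varepsilon(y_S)$, and this proves \eqref{SmallEquation}.

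Now put
\[\alpha=q/4+1,\qquad\beta=3q/4-1,\qquad\gamma=3q/4.\]
Then $\alpha$ and $\beta$ are distinct odd numbers and $y_\gamma=y_3^{q/4}$. Moreover $\alpha+\beta=T_0$, $\alpha+\gamma=T_1$ and $\beta+\gamma=T_{a-1}$. We compare three coefficients in \eqref{LinearEquation}.
\begin{itemize}
\item For $n=0$, the coefficient of $y_\alpha y_\beta$ gives $\varepsilon(y_\alpha)+\varepsilon(y_\beta)=1$.
\item For $n=a-1$, the only divisors $y_j$ of $y_\beta y_\gamma$ with $j>q/2$ are $y_\beta$ and $y_\gamma$. So $\varepsilon(y_\beta)+\varepsilon(y_\gamma)=1$.
\item For $n=1$, the divisors $y_j$ of $y_\alpha y_\gamma$ are $y_\alpha$, $y_\gamma$ and, when $q\geqslant16$, the classes $y_3^{2^e}$ with $2^e<q/4$. The cofactors $y_\alpha y_3^{q/4-2^e}$ of the latter satisfy the hypotheses of \eqref{SmallEquation}. So $\varepsilon(y_\alpha)+\varepsilon(y_\gamma)=1$.
\end{itemize}
The sum of these three equations is $0=1$, a contradiction.
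\end{proof}

\subsection{Proof of Theorem~\ref{MainTheorem}.}\label{FinalSubsection}

Condition (c) implies (a) by Proposition~\ref{CoreProposition} and Lemma~\ref{KoszulLemma}. Lie groups are parallelizable, so (a) implies (b) by Theorem~\ref{MilnorTheorem}. It remains to show that (b) implies (c).

Let $K$ be the $p$-core of $G$. The results just quoted show that
\[H^\ast(G;\F_p)\cong H^\ast\Bigl(K\times\prod S^{2m_i+1};\F_p\Bigr)\]
as rings with Milnor operations. Once $K$ is known, the Poincar\'e polynomial determines the $m_i$, and hence the exponents of $G$. It therefore suffices to recover $K$ from the right-hand side.

For $p>5$ there is nothing to prove. For $p=5$, the number of factors $E_8$ is the number of generators of degree $12$. For $p=3$, the number of factors $E_8$ is the number of generators of degree $20$, and the total number of factors of $K$ is the number of generators of degree $8$.

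Now let $p=2$. For a connected space $X$, let $V_j$ be the space of indecomposables of $H^\ast(X;\F_2)$ in degree $j$. We define two families of invariants.
\begin{itemize}
\item For $m=2^ej$ with $j\geqslant3$ odd, let $r_m$ be the codimension in $V_j$ of the image of the space of classes $x$ with $x^{2^{e+1}}=0$.
\item Let $u_j$ be the codimension in $V_j$ of the image of the space of classes annihilated by every $Q_n$.
\end{itemize}
These invariants vanish for spheres. They are additive for products, as one sees by restricting to the factors and pulling back from them.

By \S\ref{SpinSubsection}, the group $\Spin(2l+1)$ has $r_m=1$ for $m\leqslant l$ and $r_m=0$ otherwise. The remaining cores have cohomology rings
\begin{align*}
H^\ast(G_2)&=\F_2[x_3]/(x_3^4)\otimes\textstyle\bigwedge(x_5),\\
H^\ast(E_7)&=\F_2[x_3,x_5,x_9]/(x_3^4,x_5^4,x_9^4)\otimes\textstyle\bigwedge(x_{15},x_{17},x_{23},x_{27}),\\
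H^\ast(E_8)&=\F_2[x_3,x_5,x_9,x_{15}]/(x_3^{16},x_5^8,x_9^4,x_{15}^4)\otimes\textstyle\bigwedge(x_{17},x_{23},x_{27},x_{29}),
\end{align*}
so $u_7=u_{11}=0$ for each of these three.

For $\Spin(2l+1)$ with $l\geqslant5$ we have $u_7=1$, because $x_7$ is the only nonzero class of degree $7$ and $Q_1x_7=x_{10}\neq0$. For $l=5$ there is no generator of degree $11$. For $l\geqslant6$ we have $u_{11}=1$. Indeed, the indecomposable classes of degree $11$ are $x_{11}$ and $x_{11}+x_5x_6$, and
\[Q_0x_{11}=x_{12}\neq0,\qquad Q_2(x_{11}+x_5x_6)=x_{18}+x_6x_{12}\neq0.\]

Let $g_2$, $e_7$, $e_8$ and $s_l$ be the numbers of factors $G_2$, $E_7$, $E_8$ and $\Spin(2l+1)$ in $K$. The computations above give
\[g_2=r_3-r_5,\qquad e_8=r_6-u_{11},\qquad e_7+e_8=r_5-u_7.\]
After subtracting the contributions of the exceptional factors, $r_m$ gives $\sum_{l\geqslant m}s_l$ for every $m\geqslant5$ that is not a power of $2$. This determines all of the $s_l$, except that for each power of two $q\geqslant8$ it gives only the sum $s_{q-1}+s_q$.

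We separate these two terms using $u_{2q-1}$, by induction on $q$. The contribution of $\Spin(2l+1)$ to this invariant is as follows.
\begin{itemize}
\item For $l<q-1$ the number $s_l$ is already known, and hence so is the total contribution of these factors.
\item For $l=q-1$ the contribution is $1$, by Lemma~\ref{EssentialLemma}.
\item For $l=q$ it is $0$, because $x_{2q-1}$ is annihilated by every $Q_n$ according to \eqref{QEquation}.
\item For $l>q$ it is $1$. Here $Q_1x_{2q-1}=x_{q+1}^2$ is nonzero modulo the cube of the augmentation ideal. On the other hand all generators have odd degree, so $Q_1$ sends decomposables into that cube.
\end{itemize}
Since $\sum_{l>q}s_l$ is known, $u_{2q-1}$ determines $s_{q-1}$, and hence also $s_q$. We have now recovered $K$, and Theorem~\ref{MainTheorem} is proved.\qed

\end{document}
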